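\documentclass[twocolumn,aps,prl,floatfix,10pt]{revtex4-1}
\usepackage{bm,amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\FF}{\hat{\bm F}^2}

\begin{document}

\title{Driving a spin 1 condensate into the many-body singlet at the quantum speed limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pair creation in a spin 1 Bose--Einstein condensate first yields a two-mode squeezed vacuum, in which a small fraction of the atoms is paired. I show that one-body pulses can continue this process to the $N$-atom singlet, where all three spin components are free of noise. Any fixed fidelity below one is reached in a time $[1+o(1)]\,\hbar\ln N/(2|U_s|)$, with $U_s$ the spin interaction energy, and no one-body control is faster. The same holds for every fixed superposition of low-spin states. An explicit ten-step cycle, independent of $N$, already gives $\langle\FF\rangle\to4$, or a singlet fidelity of $0.78$. These results are derived for the lossless single-mode model with ideal pulses.
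\end{abstract}

\maketitle

\paragraph{Introduction.}
The value of a squeezed atomic sample depends on how many atoms are entangled and on how quickly this happens. Qu, Evrard, Dalibard and Gerbier~\cite{qu} used a periodic drive to create a two-mode squeezed vacuum (TMSV) in a sodium condensate. After $150$\,ms, about $210$ of their $2700$ atoms were paired. They inferred $15.3$\,dB of squeezing from one spin component and the hypothesis of a common spatial mode.

The many-body singlet~\cite{law,ho} takes such correlations to their limit. Every atom takes part, and the total spin $\hat{\bm F}$ vanishes along every axis. Its entanglement can be certified with no hypothesis on the spatial modes, since all separable states of $N$ spin 1 atoms obey~\cite{toth}
\begin{equation}\label{eq:xi}
\xi^2\equiv(\Delta F_x^2+\Delta F_y^2+\Delta F_z^2)/N\geq1 .
\end{equation}
However, the singlet is protected only by a gap $3U_s/N$. A field ramp has approached it with about one hundred atoms~\cite{evrard}. In simulations, shortcuts take about $1$\,s for $N=500$~\cite{sala} and $4.25$\,s for $N=1000$~\cite{xu}. Other schemes rely on measurements~\cite{behbood,massonparkins}. Logarithmic times are familiar for spin squeezing~\cite{andre,micheli}. To my knowledge they have not been established for preparing the singlet with high fidelity.

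This Letter determines the minimal preparation time, including its leading constant, when arbitrary one-body controls are allowed. The method is to engineer interactions that act on the collective state as flows on a sphere. One flow spreads the TMSV over the sphere. Others give it any desired shape in a time independent of $N$.

\paragraph{Model and main result.}
In the single-mode regime, with $\hbar=1$,
\begin{equation}\label{eq:H}
\hat H(t)=\frac{U_s}{2N}\FF+\sum_{m,m'}h_{mm'}(t)\,\hat a_m^\dagger\hat a_{m'} .
\end{equation}
The Hermitian control $h(t)$ is unrestricted and may contain instantaneous pulses. Spin rotations and quadratic Zeeman shifts generate all such pulses. Initially all atoms are in $m=0$. The eigenstates $|N;l,m\rangle$ of $\FF$ and $\hat F_z$ have $l=N,N-2,\dots$, and $l=0$ is the singlet.

\medskip\noindent\textbf{Theorem.}
\emph{Fix a normalized finite sum $\sum c_{lm}|N;l,m\rangle$, with coefficients independent of $N$, and let $N\to\infty$ with the corresponding parity. For $0<f<1$, let $T_N$ be the infimum of the times at which this state can be reached with fidelity (squared overlap) at least $f$. Then}
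\begin{equation}\label{eq:main}
T_N=[1+o(1)]\,\frac{\ln N}{2|U_s|}.
\end{equation}
\emph{For every $\delta>0$ and either parity, the minimal time to reach $\langle\FF\rangle\le2+\delta$ also obeys Eq.~\eqref{eq:main}.}
\medskip

For odd $N$, the value $2$ is the lowest eigenvalue of $\FF$. Complex conjugation reverses the sign of $U_s$ in the Schr\"odinger equation, so I take $U_s=1$ in the proofs. Constants $C$ never depend on $N$.

\paragraph{Pair conversion as a flow.}
Introduce the Cartesian modes $\hat a_x=(\hat a_{-1}-\hat a_{+1})/\sqrt2$, $\hat a_y=-\ii(\hat a_{-1}+\hat a_{+1})/\sqrt2$ and $\hat a_z=\hat a_0$. Then
\begin{equation}
\hat{\bm F}=-\ii\,\hat{\bm a}^\dagger\times\hat{\bm a},\qquad
\FF=N(N+1)-\hat A^\dagger\hat A,
\end{equation}
with $\hat A=\hat{\bm a}\cdot\hat{\bm a}$. Following the rotor picture~\cite{barnett,desarlo}, identify $|N;l,m\rangle$ with the spherical harmonic $Y_{lm}(\bm v)$. A state becomes a function of parity $(-1)^N$ on the unit sphere, normalized here on the northern hemisphere. The spin $\hat{\bm F}$ becomes the orbital angular momentum. Write $\|\psi\|_s=\|(1+\hat l)^s\psi\|$ for the Sobolev norms.

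To a real quadratic form $q(\bm v)=\bm v\cdot B\bm v$, associate the one-body operator $\hat q=\hat{\bm a}^\dagger\cdot B\hat{\bm a}/N$. It is close to multiplication by $q$ (Sec.~A of the Supplemental Material):
\begin{equation}\label{eq:q}
\|(\hat q-q)\psi\|_s\le C\|\psi\|_{s+1}/N .
\end{equation}
Three such forms define a vector field, called \emph{elementary} below, and a two-body Hamiltonian:
\begin{equation}\label{eq:X}
X=\sum_jq_j(\bm v)\,\bm e_j\times\bm v,\qquad
\hat H_X=\frac12\sum_j\{\hat q_j,\hat F_j\}.
\end{equation}
As $N\to\infty$, $\hat H_X$ tends to $H_X=-\ii(X\cdot\nabla+\frac12\,\mathrm{div}X)$. This operator carries $|\psi|^2$ along the flow of $X$ and creates no phase.

Write $\Psi_N\Rightarrow\psi$ when $\|\Psi_N-\psi\|\to0$ up to a global phase and $\|\Psi_N\|_2$ stays bounded. By interpolation, $\langle\FF\rangle$ then converges too. For smooth $\psi$ and fixed $t$, Sec.~A shows that
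\begin{equation}\label{eq:conv}
\Psi_N\Rightarrow\psi\quad\text{implies}\quad
e^{-\ii\hat H_Xt}\Psi_N\Rightarrow e^{-\ii H_Xt}\psi .
\end{equation}

The choice $(q_x,q_y,q_z)=(-v_yv_z,v_xv_z,0)$ gives the field $X_0=\sin\theta\cos\theta\,\partial_\theta$ and
\begin{equation}\label{eq:H0}
\hat H_0=\frac{\ii}{2N}\left[(\hat a_x^{\dagger2}+\hat a_y^{\dagger2})\hat a_z^2-\mathrm{H.c.}\right].
\end{equation}
Since $\hat a_x^{\dagger2}+\hat a_y^{\dagger2}=-2\hat a_{+1}^\dagger\hat a_{-1}^\dagger$, this is the pair conversion term of Ref.~\cite{qu} without the nonlinear detuning that accompanies it there. Its flow dilates the coordinate $\bm Y=(v_x,v_y)/v_z$ by $e^t$. It therefore acts as $w\to we^t$ on the family
\begin{equation}\label{eq:psiw}
\psi_w(\theta)=\sqrt{\frac2\pi}\;\frac{e^{-\tan^2\theta/w^2}}{w\cos^{3/2}\theta}.
\end{equation}

\paragraph{Floquet cycle.}
Enclosing a free evolution between a pulse and its inverse replaces $\hat A$ by $\hat A_M=\hat{\bm a}\cdot M\hat{\bm a}$, where $M$ is any symmetric unitary matrix. Rapid alternation realizes convex combinations of the resulting Hamiltonians, as in Refs.~\cite{liu,choi}. At fixed $N$ the Trotter error can be made arbitrarily small at no cost in time, so I omit it.

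Every $\hat H_X$ is available in this way, slowed by a factor independent of $N$. Indeed, the Hermitian operators on two spin 1 bosons decompose under SU(3) as $\bm1\oplus\bm8\oplus\bm{27}$, and $\bm1\oplus\bm8$ comes from one-body terms. The traceless part of the pair singlet projector is nonzero and has zero partial trace, so it lies in $\bm{27}$. Its orbit spans this irreducible space and has zero mean. The convex hull of the orbit thus contains a neighborhood of zero.

For $\hat H_0$, ten steps suffice. Let $\bm d=(\ii e^{\pm\ii\pi/4},\ii e^{\mp\ii\pi/4},1)$. For each sign, spend $1/8$ of the cycle with $M=\mathrm{diag}(\bm d)$. Spend $3/32$ of it with each of the four matrices $M=D\mathcal FD$, where $\mathcal F_{jk}=e^{2\pi\ii jk/3}/\sqrt3$ and $D$ is diagonal with $D_{jj}^2\mathcal F_{jj}=d_j/\sqrt3$. The four differ by the relative signs in $D$.

At fixed $\bm d$, and with $\hat A_d=\sum_jd_j\hat a_j^2$, the weighted mean of $\hat A_M^\dagger\hat A_M$ is
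\begin{align}
&\tfrac14\hat A_d^\dagger\hat A_d+\tfrac34\Big(\tfrac13\hat A_d^\dagger\hat A_d+\tfrac43\sum_{j<k}\hat N_j\hat N_k\Big)\nonumber\\
&\quad=\tfrac12N(N-1)+\tfrac12\sum_{j\ne k}d_j^*d_k\,\hat a_j^{\dagger2}\hat a_k^2 .
\end{align}
Averaging over the two signs cancels $d_x^*d_y$ and turns $d_x^*d_z$ and $d_y^*d_z$ into $-\ii/\sqrt2$. Up to a constant, the cycle generates
\begin{equation}\label{eq:g}
g\hat H_0,\qquad g=U_s/(2\sqrt2).
\end{equation}

\paragraph{Evolution and characterization of the amplified state.}
Sections B and C show that the cycle alone produces $\Psi_N\Rightarrow\psi_w$ at the time given by $e^{gt}=w\sqrt N$, for any fixed $w>0$. Put $\alpha=w^{-2}$. In the state $\psi_w$, the variable $s=\tan^2\theta$ has density $2\alpha e^{-2\alpha s}$. In the singlet its density is $\frac12(1+s)^{-3/2}$. Also $\partial_\theta\ln\psi_w=\sqrt s\,[\frac32-2\alpha(1+s)]$. Integration gives the large-$N$ limits
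\begin{align}
\langle\FF\rangle&=1+2\alpha+\frac9{8\alpha},\label{eq:F2}\\
f_{\rm singlet}&=\sqrt\alpha\,e^{2\alpha}\,\Gamma(\tfrac14,\alpha)^2\quad(N\text{ even}),\label{eq:fs}
\end{align}
where $\Gamma$ is the upper incomplete gamma function. The first has its minimum $4$ at $\alpha=3/4$. The second equals $0.78$ at $\alpha=0.09$. The pulses involve neither $N$ nor $U_s$. A small error in either one only shifts $\alpha=Ne^{-2gt}$.

The cycle amplifies $2\sqrt2$ times more slowly than Eq.~\eqref{eq:main} requires. To close this gap, fix a small $\gamma>0$, set $\hat n=N-\hat N_0$, and use three stages:
\begin{enumerate}
\item[I.] Apply $\FF/2N-\hat n$ for a time $(\frac12-\gamma)\ln2N$. This amplifies at the full rate but imprints a large nonlinear phase.
\item[II.] Apply $g\hat H_0+2u(t)\hat n$. A suitable $u(t)$, independent of $N$, erases that phase in a bounded time.
\item[III.] Apply $g\hat H_0$ for a time $g^{-1}\gamma\ln N+O(1)$.
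\end{enumerate}
Sections B and C prove that the outcome is $\Psi_N\Rightarrow\psi_1$. The total duration is at most $(\frac12+2\gamma)\ln N+C$.

\paragraph{Shaping the state.}
It remains to go from $\psi_1$ to the target in a bounded time. The strategy of combining diffeomorphisms with phase multiplications comes from Beauchard and Pozzoli~\cite{beauchard}; see also Ref.~\cite{agrachev}. Here one has to show that the elementary fields are enough.

Let $\mathcal G$ be the $C^\infty$ closure of the group generated by their flows. Let $\mathfrak g$ be the set of smooth fields whose flows lie in $\mathcal G$. It is closed under limits, under sums (by the product formula) and under conjugation by $\mathcal G$. It is therefore a rotation-invariant Lie algebra.

I claim that $\mathfrak g$ contains all fields with $X(-\bm v)=-X(\bm v)$. These decompose into the pairwise inequivalent multiplets $\bm v\times\nabla Y_{lm}$ with $l$ odd and $\nabla Y_{lm}$ with $l\ge2$ even. It suffices to find a nonzero component in each multiplet.

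With $z=v_z$, one has $X_0=-z(1-z^2)\partial_z$. The fields $\partial_\varphi$ and $z^2\partial_\varphi$ are elementary. Repeated brackets of the latter with $X_0$ give $P(z)\partial_\varphi$ with $P$ of every positive even degree. This covers all odd $l$. Next take $Z=\bm v\times\nabla\,\mathrm{Re}(v_x+\ii v_y)^l$ with $l$ odd. From $\mathrm{div}Z=0$ and $\mathrm{div}X_0=3z^2-1$,
\begin{equation}
\mathrm{div}[X_0,Z]=6l\,z\,\mathrm{Im}(v_x+\ii v_y)^l .
\end{equation}
This is a nonzero harmonic of degree $l+1$, which proves the claim. By piecewise constant approximation, $\mathcal G$ also contains the flows of time-dependent odd fields.

Let $b$ be the modulus of the target. Approximate it in $L^2$ by a normalized function $\tilde b=\chi\psi_1+b_0$. Here $b_0\geq0$ is smooth and compactly supported in the open hemisphere, and $\chi>0$ is smooth and equals $1$ near the equator. Because $\psi_1$ vanishes there to all orders, $\|\chi\psi_1\|_1$ can be made arbitrarily small.

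Now use Moser's argument~\cite{moser}. The function $\tilde b^2-\psi_1^2$ has compact support and zero integral. It thus equals $-\mathrm{div}\,W$ for a compactly supported field $W$. The flow of $W/[(1-t)\psi_1^2+t\tilde b^2]$ for $0\le t\le1$, extended antipodally, maps $\psi_1$ to $\tilde b$. Finitely many elementary flows therefore bring $\psi_1$ arbitrarily close to $\tilde b$ in the norm $\|\cdot\|_1$. This settles the singlet, for which $b$ is constant.

For $b\propto\cos\theta$, which vanishes on the equator, $\tilde b$ can approximate $b$ in the norm $\|\cdot\|_1$. This gives $\langle\FF\rangle\le2+\delta$ for either parity.

A general target also has a phase. By Eq.~\eqref{eq:q}, the pulse $e^{\ii\tau\hat N_0/N}$ tends strongly to $e^{\ii\tau z^2}$. Conjugate it by an odd flow that moves a chosen cap toward the pole and the remainder of the hemisphere toward the equator. In the limit, this multiplies the state by $e^{\ii\tau}$ on the cap and its antipode only. Products over finitely many disjoint caps approximate any phase profile in measure.

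For a given accuracy, all these sequences are finite and their durations do not depend on $N$. Equation~\eqref{eq:conv} gives $T_N\le(\frac12+2\gamma)\ln N+C$ for large $N$. Since $\gamma$ is arbitrarily small, this is the upper bound in the theorem.

\paragraph{Speed limit.}
The lower bound counts the atoms outside a moving condensate mode, in the spirit of Ref.~\cite{pickl}. Remove the control by passing to its interaction picture. Then use a moving basis $(\hat c,\hat b_1,\hat b_2)$ with $\hat c=\hat a_0$ initially. The interaction is $-\hat A_M^\dagger\hat A_M/2N$, where
\begin{equation}
\hat A_M=\mu\hat c^2+2\hat c\,\bm k\cdot\hat{\bm b}+\hat P,\qquad \hat P=\hat{\bm b}\cdot M'\hat{\bm b},
\end{equation}
and $|\mu|,|\bm k|,\|M'\|\le1$. Let the basis move so as to add $\mu^*\hat c^\dagger\bm k\cdot\hat{\bm b}+\mathrm{H.c.}$ to the Hamiltonian. This is the mean-field equation, an ordinary differential equation on U(3).

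On states with $n$ atoms outside $\hat c$, the terms that lower $n$ by two and by one are
\begin{align}
\hat V_2&=-\mu^*\hat c^{\dagger2}\hat P/2N,\nonumber\\
\hat V_1&=\hat c^\dagger\big[n\mu^*\,\bm k\cdot\hat{\bm b}-(\bm k\cdot\hat{\bm b})^\dagger\hat P\big]/N .
\end{align}
By Takagi's factorization, $\hat P$ is a convex combination of operators equivalent to $2\hat b_1\hat b_2$, so $\|\hat P\|\le n$ on this sector. Hence $\|\hat V_2\|\le n/2$ and $\|\hat V_1\|\le2n^{3/2}/\sqrt N$.

Let $p_n$ be the distribution of $n$, and $E=\langle\min(n,K)\rangle$. Using $2\sqrt{p_np_{n'}}\le p_n+p_{n'}$,
\begin{align}
\dot E&\le\sum_{n\le K+1}n(p_n+p_{n-2})+2\sqrt{\tfrac KN}\sum_{n\le K}n(p_n+p_{n-1})\nonumber\\
&\le\big(2+4\sqrt{K/N}\big)(E+2).
\end{align}
Take $K=\lceil N/\ln^2N\rceil$. For $t\le\frac12\ln N-2\ln\ln N$, the probability of $n\ge K$ is at most $E/K=O(\ln^{-2}N)$, whatever the control.

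Low-spin states behave in the opposite way. Let $\Pi$ project on $n<K$. For every integer $r$,
\begin{equation}
\|\Pi Y_{lm}\|^2\le(1-K/N)^{-r}\langle Y_{lm}|(\hat c^\dagger\hat c/N)^r|Y_{lm}\rangle .
\end{equation}
If $\bm\zeta$ is the spinor of $\hat c$, then $\hat c^\dagger\hat c/N$ is $\hat q$ with $q=|\bm\zeta\cdot\bm v|^2$, plus a term linear in $\hat{\bm F}/N$. By Eq.~\eqref{eq:q}, the right side tends to $\int|Y_{lm}|^2q^r$ uniformly in $\bm\zeta$. The form $q$ has unit trace and rank at most two, so $q\le(1+v_1^2)/2$ in its principal axes. Letting $r\to\infty$ gives $\sup_{\bm\zeta}\|\Pi Y_{lm}\|\to0$.

Before the time $\frac12\ln N-2\ln\ln N$, the overlap with each fixed $Y_{lm}$ therefore tends to zero, and $\langle\FF\rangle$ diverges. This completes the proof.

\paragraph{Discussion and outlook.}
The $1/N$ gap does not limit the preparation of the singlet. To leading order, the time needed is that for vacuum fluctuations to grow to a macroscopic size. The state obtained is useful for interferometry between $m=\pm1$: its quantum Fisher information for $\hat J_x=(\hat N_y-\hat N_x)/2$ is $4N^2/15$ to leading order.

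As an illustration, insert the parameters of Ref.~\cite{qu}, $N=2700$ and $U_s/h=18$\,Hz, in the large-$N$ formulas. The leading term of Eq.~\eqref{eq:main} is $35$\,ms, whereas the inverse gap is $8$\,s. The ten-step cycle gives $\langle\FF\rangle\approx4$ at $102$\,ms and a singlet fidelity near $0.78$ at $129$\,ms. The width $\Delta J_z=1.55$ observed in Ref.~\cite{qu} corresponds to a noise of $3.1$ on a component of $\hat{\bm F}$. Adding it on all three axes gives $\xi^2\approx(4+28.8)/2700$, or $19$\,dB. This may be compared with the $15.3$\,dB inferred there with a different witness, which needs the single-mode hypothesis.

These figures are idealized estimates, with no control of finite-$N$ corrections. I have neglected atom losses and pulse errors. A stray quadratic Zeeman shift is guaranteed to be harmless only if it is well below $\hbar/(Nt)$. I have also not bounded the pulse rate, nor the growth of the $N$-independent shaping time as $f\to1$. These quantities will decide how closely an experiment can approach Eq.~\eqref{eq:main}.

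\section*{Supplemental Material}

\paragraph{A. Rotor estimates.}
Represent $N$-boson states by homogeneous polynomials $P(\bm v)$ of degree $N$, with $\hat a_j^\dagger=v_j$ and $\hat a_j=\partial_j$. The trace of $B$ does not contribute to $\hat q-q$, so let $B$ be traceless. On the sphere,
\[
N\hat qP=NqP+\tfrac12\nabla q\cdot\nabla P .
\]
Use $2\nabla q\cdot\nabla P=\Delta(qP)-q\Delta P+6qP$. The block $l\to l'$ of $N\hat q$ is then that of $q$ multiplied by
\[
N+\tfrac32+\tfrac14[l(l+1)-l'(l'+1)] .
\]
On each multiplet, the Fock and $L^2$ norms are proportional. After normalization, Hermiticity replaces the factors for $l\to l+2$ and $l+2\to l$ by their geometric mean. The blocks of $\hat q$ are thus those of $q$ times
\begin{equation}
1+\frac3{2N}\quad\text{or}\quad\frac{\sqrt{(N-l)(N+l+3)}}N,
\end{equation}
for $l\to l$ and $l\leftrightarrow l+2$ respectively. Extend $\hat q$ to all $l$ by setting the second factor to zero for $l\ge N$. The physical subspace stays invariant. Both factors are $1+O((1+l)/N)$, which proves Eq.~\eqref{eq:q}.

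The operators $\hat H_X$ and $H_X$ change $l$ by at most two, with blocks of norm $O(1+l)$. Their commutators with $(1+\hat l)^s$ are thus bounded relative to $(1+\hat l)^s$. By Gronwall's inequality, both evolutions increase $\|\cdot\|_s$ by at most $e^{\beta t}$ for $s\le4$, with $\beta$ independent of $N$. Duhamel's formula then gives, for $s=0,2$,
\begin{equation}\label{eq:duh}
\|(e^{-\ii\hat H_Xt}-e^{-\ii H_Xt})\psi\|_s\le\frac{Cte^{\beta t}}N\|\psi\|_{s+2}.
\end{equation}
Equation~\eqref{eq:conv} follows. Below, $\beta$ is the constant for $X_0$, $k\ge\max(4,\beta+2)$ is a fixed integer, and $0<\gamma<1/(2k+1)$.

\paragraph{B. Amplification and phase erasure.}
Let $\epsilon=1/2N$. Use the Holstein--Primakoff representation on $L^2(\mathbb R^2)$, with $\bm p=-\ii\epsilon\nabla$:
\begin{align}
\hat a_j^\dagger\hat a_z&=N(x_j-\ii p_j)\sqrt{(1-\hat\nu)_+}\quad(j=x,y),\nonumber\\
\hat\nu&=\hat n/N=\bm x^2+\bm p^2-2\epsilon .\label{eq:HP}
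\end{align}
All states below are radial, so $F_z=0$. With $\rho=\bm x^2+\bm p^2$, the leading symbols of $\epsilon\hat H$ in stages I and II are
\begin{align}
H_{\rm I}&=\bm p^2(1-\rho)-\rho/2,\nonumber\\
H_{\rm II}&=g(1-\rho)\,\bm x\cdot\bm p+u\rho .
\end{align}

\emph{The phase.} Fix an integer $J\ge1/(2\gamma)$, and let $r=|\bm x|$. I construct $S=\sum_{j=1}^Js_j(t)r^{2j}$ such that
\begin{equation}\label{eq:HJ}
\partial_tS+H(\bm x,\nabla S)=O(r^{2J+2}).
\end{equation}
In stage I, put $\partial_rS=r\sigma$. The equation $H_{\rm I}=0$ reads
\[
\sigma^2[1-r^2(1+\sigma^2)]=(1+\sigma^2)/2 .
\]
By the implicit function theorem, it has an analytic solution $\sigma(r^2)$ with $\sigma(0)=1$. Truncation gives a stationary $S=r^2/2+O(r^4)$, independent of $N$.

In stage II, Eq.~\eqref{eq:HJ} is a control system for $(s_1,\dots,s_J)$. For $u=0$ it is triangular: $\dot s_j+2gjs_j$ is a polynomial in $s_1,\dots,s_{j-1}$ without constant term. Every solution thus tends to zero. With $R=r^2$, the linearization at $S=0$, $u=0$ is
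\begin{equation}
\partial_tS=-2g\,\mathcal DS-uR,\qquad\mathcal D=R(1-R)\partial_R,
\end{equation}
modulo $R^{J+1}$. The polynomial $\mathcal D^jR$ has degree exactly $j+1$ and no constant term. Hence $R,\dots,\mathcal D^{J-1}R$ span the state space, which is Kalman's rank condition. It implies that a neighborhood of zero can be steered exactly to zero in unit time, with a bounded control, in the nonlinear system~\cite{coron}. Stage II waits with $u=0$ until $S$ enters that neighborhood and then applies this control. It ends with $S=0$.

\emph{The amplitude.} As in the treatment of spreading wave packets in Ref.~\cite{schubert}, write
\begin{equation}\label{eq:ansatz}
\Psi=e^{\ii S/\epsilon}\,w^{-1}\phi(\bm y,t),\qquad\bm y=\bm x/w .
\end{equation}
Set $w(0)=\sqrt\epsilon$ and $\dot w=\lambda w$, where $\nabla_{p}H(\bm x,\nabla S)=\lambda\bm x+O(r^3)$. In stage I, $\lambda=1$ and $w$ grows to $\epsilon^\gamma$. Stage II changes $w$ by a fixed factor.

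Replace the square root in Eq.~\eqref{eq:HP} by its Taylor polynomial of degree $L$. The remainder is at most $C\nu^{L+1}$ for all $\nu\geq0$. On a state \eqref{eq:ansatz} with $\phi$ bounded in the Schwartz space, each factor $x_j$ or $p_j$ contributes $O(w)$. The error in $\hat H\Psi$ is therefore $O(N\epsilon^{2\gamma(L+1)})$, which is below any given power of $1/N$ for large $L$.

The truncated $\epsilon\hat H$ has a polynomial Weyl symbol $H+O(\rho^{L+1})+\epsilon H'$. Here $H'$ is even in $(\bm x,\bm p)$, and its constant term only gives a global phase. Conjugation by $e^{\ii S/\epsilon}$ shifts $\bm p$ by $\nabla S$, up to $\epsilon^2$ times a polynomial. With $\bm\eta$ conjugate to $\bm y$, the generator for $\phi$ thus has the symbol
\begin{equation*}
\frac{\partial_tS+H(w\bm y,\nabla S+\epsilon\bm\eta/w)}\epsilon-\lambda\,\bm y\cdot\bm\eta+O(w^2).
\end{equation*}
All estimates refer to the coefficients of polynomials of fixed degree. Expand in $\bm\eta$:
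\begin{itemize}
\item Degree zero is $O(w^{2J+2}/\epsilon)$ by Eq.~\eqref{eq:HJ}.
\item Degree one is $O(w^2)$ by the choice of $\lambda$.
\item Degree two is $\epsilon\bm\eta^2/2w^2+O(\epsilon)$ in stage I, and $O(\epsilon^{1-2\gamma})$ in stage II.
\item Degree $j\ge3$ is $O(\epsilon^{j-1}/w^j)=O(\sqrt\epsilon)$.
\end{itemize}
Since $\gamma<1/4$ and $2J\gamma\ge1$, in both stages
\begin{equation}\label{eq:phi}
\ii\partial_t\phi=-\frac{\epsilon}{2w^2}\Delta\phi+\epsilon^{2\gamma}\mathcal B(t)\phi,
\end{equation}
where $\mathcal B$ is a polynomial in $\bm y$ and $\nabla$ with bounded coefficients.

The first term is a free evolution of total duration $\int\epsilon w^{-2}dt=\frac12+o(1)$. It is uniformly continuous on the Schwartz space, and so is $\mathcal B$. Every seminorm of the $j$th Dyson term in $\mathcal B$ is therefore $O[(\epsilon^{2\gamma}\ln N)^j]$. A long enough finite partial sum solves Eq.~\eqref{eq:phi} to any given power of $1/N$. By unitarity and Duhamel's formula, it approximates the exact state to the same accuracy, up to a factor $\ln N$.

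The initial vacuum corresponds to $\phi\to\pi^{-1/2}e^{-(1+\ii)y^2/2}$. Free evolution for a duration $\tau$ maps $e^{-cy^2/2}$ to a Gaussian with $1/c'=1/c+\ii\tau$. For $\tau=\frac12$ this gives $c'=2$. At the end of stage II, up to a global phase,
\begin{equation}\label{eq:out}
\Psi=w^{-1}\phi(\bm x/w)+O(N^{-5}),\quad\phi\to\sqrt{2/\pi}\,e^{-y^2}.
\end{equation}
The convergence holds in the Schwartz space, and $w\asymp N^{-\gamma}$.

For the cycle alone, use $H_{\rm II}$ with $u=0$ and $S=0$ from the start. Then $\lambda=g$ and the term of degree two is absent, so $\phi\to\pi^{-1/2}e^{-y^2/2}$. After rescaling $w$ by $\sqrt2$, Eq.~\eqref{eq:out} holds with $w=e^{gt}/\sqrt N$ at the time when $w=N^{-\gamma}$.

\paragraph{C. From the squeezed vacuum to the sphere.}
By the same expansion, $\hat F_y$ and $-\hat F_x$ act on $\phi$ in Eq.~\eqref{eq:out} as the components of $w^{-1}[-\ii\nabla+O(w^2)]$. Likewise $\hat\nu$ acts as $w^2[y^2+o(1)]$. Consequently
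\begin{gather}
\|\Psi\|_4\le Cw^{-4},\qquad\|\hat\nu^k\Psi\|\le Cw^{2k},\label{eq:mom}\\
\langle w^2\FF+4\hat\nu/w^2\rangle\to4 .\label{eq:en}
\end{gather}
These statements do not depend on the representation, so they can be read on the sphere. There $\hat\nu=\hat q$ with $q=\sin^2\theta$. By Eq.~\eqref{eq:q}, $\|(\hat q^j-q^j)\Psi\|\le C/(Nw)$ for $j\le k$. Since $Nw^{2k+1}\to\infty$, Eqs.~\eqref{eq:mom} and \eqref{eq:en} remain true with $\sin^2\theta$ in place of $\hat\nu$.

Consider $-w^2\Delta+4\sin^2\theta/w^2$ in either parity sector as $w\to0$. By the harmonic approximation theorem~\cite{simon}, its two lowest distinct levels tend to $4$ and $8$. The Gaussian packet $\psi_w$ also has mean energy tending to $4$. Both $\Psi$ and $\psi_w$ must then approach the nondegenerate ground state, so $\|\Psi-\psi_w\|\to0$ up to a phase.

Now apply $\hat H_0$ for the duration $\tau=\ln(w_f/w)$, with $w_f$ fixed. By Eqs.~\eqref{eq:duh} and \eqref{eq:mom}, the result differs from $e^{-\ii H_{X_0}\tau}\Psi$ by $O(w^{-\beta-4}\ln N/N)=o(1)$ in the norm $\|\cdot\|_2$. It therefore tends to $\psi_{w_f}$ in $L^2$. It remains to bound $\|e^{-\ii H_{X_0}\tau}\Psi\|_2$.

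Let $\chi_0$ be a smooth cutoff equal to $1$ for $\theta\le\pi/6$ and to $0$ for $\theta\ge\pi/4$. The function $(1-\chi_0)\Psi$ has $L^2$ norm $O(w^{2k})$ and $\|\cdot\|_4$ norm $O(w^{-4})$. By interpolation its $\|\cdot\|_2$ norm is $O(w^{k-2})$. The flow multiplies this by at most $Cw^{-\beta}$, which leaves it bounded.

Write the other part as $\chi_0\Psi=w^{-1}\cos^{-3/2}\theta\;\tilde\phi(\bm Y/w)$. By Eq.~\eqref{eq:mom}, $\tilde\phi$ is bounded in $H^4(\mathbb R^2)$ and $(1+y^2)^4\tilde\phi$ is bounded in $L^2$. By interpolation, $(1+y^2)^2\tilde\phi$ is bounded in $H^2$. The flow simply replaces $w$ by $w_f$ in this expression. In the coordinate $\bm Y$, each $\hat F_j$ is a first-order differential operator with polynomial coefficients of degree at most two. The $\|\cdot\|_2$ norm of this part is thus bounded as well. Hence $\Psi_N\Rightarrow\psi_{w_f}$.

\end{document}
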